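# Coherence of Ore extensions of two-dimensional regular algebras, and a non-coherent 3-Calabi–Yau algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Van Oystaeyen and Zhang proved that certain Ore extensions of graded 2-Calabi–Yau algebras are graded coherent. We prove that every Ore extension $A[z;\sigma,\delta]$, with $\sigma$ an automorphism, of every regular algebra $A$ of dimension two is coherent, even as an ungraded ring. The same holds for iterated extensions whose automorphisms preserve $A$. The method also shows that group algebras of free-by-polycyclic groups are coherent. In the other direction, we construct a Koszul 3-Calabi–Yau algebra that is not graded coherent. This disproves Bondal's coherence conjecture in dimension three, the only dimension left open.

## 1. Introduction

Throughout, $k$ is an arbitrary field, and modules are left modules unless stated otherwise. We write f.g. and f.p. for finitely generated and finitely presented. A ring is *left coherent* if its f.g. left ideals are f.p. *Graded coherence* asks this only of graded ideals, and follows from coherence.

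A f.g. connected graded $k$-algebra $A$ is *regular of dimension $d$* if it has global dimension $d$ and, on both sides, $\operatorname{Ext}^i_A(k,A)$ is zero for $i\ne d$ and one-dimensional for $i=d$. No noetherian or growth condition is imposed. Equivalently, $A$ is graded twisted $d$-Calabi–Yau [RRZ, Lemma 1.2]. By Zhang [Zh], a regular algebra of dimension two has $n\geq2$ minimal homogeneous generators and one relation, and it is noetherian exactly when $n=2$.

### Previously known results

Piontkovski [Pi] proved that regular algebras of dimension two are graded coherent. Coherence need not pass even to polynomial rings [So], so this does not settle the case of their Ore extensions.

Generalizing an example of Smith [Sm], He, Van Oystaeyen and Zhang [HVZ] considered $A=T(V)/(r)$, where $r$ is a nondegenerate antisymmetric quadratic relation, together with a degree-one derivation $\delta$ of $T(V)$ such that $\delta(r)=0$. Their main theorem has three parts:

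1. $A[z;\delta]$ is 3-Calabi–Yau.
2. It is defined by an explicit superpotential.
3. It is graded coherent, provided that in a standard symplectic basis $x_1,\dots,x_n$ some square $x_j^2$ occurs in none of the $\delta(x_i)$.

Parts 1 and 2 have been generalized by Liu–Wang–Wu [LWW] and Shen–Guo [SG]. Our subject is part 3. Its proof, like the later criteria of Goetz [Go], needs a suitable two-sided ideal that is free as a one-sided module. To my knowledge, the extra hypothesis in part 3 has not been removed.

Bondal conjectured that all regular algebras are graded coherent (see [Pi]). Gélinas [Gé] found counterexamples in every dimension $d\ge4$. He left $d=3$ open and conjectured that coherence holds there.

### New results

In $R[z;\sigma,\delta]$ we have $za=\sigma(a)z+\delta(a)$, and $\sigma$ is always a ring automorphism. A *fir* is a ring whose left and right ideals are free of unique rank. Free algebras and group algebras of free groups are firs [Co, Le].

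**Theorem A.** *Let $A$ be a regular algebra of dimension two, or a fir. Then $A[z;\sigma,\delta]$ is left and right coherent for every automorphism $\sigma$ and every $\sigma$-derivation $\delta$.*

*More generally, let $A=B_0\subset B_1\subset\dots\subset B_m$, where each $B_i$ is $B_{i-1}[z_i;\sigma_i,\delta_i]$ or $B_{i-1}[z_i^{\pm1};\sigma_i]$, and $\sigma_i(A)=A$. Then $B_m$ is left and right coherent.*

Here $A$ need not be quadratic or Calabi–Yau. The $\sigma_i$ and $\delta_i$ need not be homogeneous, and the $\delta_i$ need not preserve $A$. I do not know whether the condition $\sigma_i(A)=A$, which is automatic for $i=1$, can be dropped.

The theorem is new already in the setting of [HVZ]. For example, let $g\geq2$ and take
$$r=\sum_{i=1}^g[x_i,y_i],\qquad \delta(x_i)=y_i^2,\qquad \delta(y_i)=x_i^2 .$$
Then $\delta(r)=0$. The hypothesis of part 3, in any basis, would give a nonzero $\xi\in V^*$ with $(\xi\otimes\xi)\delta(V)=0$. No such $\xi$ exists, even over an extension field.

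The Ore structure in Theorem A cannot be replaced by the Calabi–Yau property.

**Theorem B.** *Let $E$ be generated by eight elements $x_i,y_j,u_{ij}$ $(i,j\in\{1,2\})$ of degree one, with the eight relations*
$$[x_i,y_j]=0,\qquad [y_1,u_{i1}]+[y_2,u_{i2}]=0,\qquad [u_{1j},x_1]+[u_{2j},x_2]=0 .$$
*Then $E$ is Koszul and 3-Calabi–Yau, hence regular of dimension three. It is neither left nor right graded coherent.*

The proof of Theorem A also gives the following.

**Theorem C.** *If a group $G$ has a free normal subgroup $F$, of any rank, with $G/F$ polycyclic-by-finite, then $kG$ is coherent. In particular, $k[\pi_1M]$ is coherent for every closed hyperbolic 3-manifold $M$.*

This was known when $G/F$ is cyclic and for products of a free group with an abelian group; see [JL, §1.2] and the references there. For related results in cohomological dimension two, see [FS, FLS].

### Sources of the method

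We introduce a property lying between noetherianity and coherence and prove a Hilbert basis theorem for it. It is a module-theoretic version of having a noetherian Happel–Reiten–Smalø tilt [HRS], in the spirit of Abramovich–Polishchuk [AP]. Section 3 adapts Cohn's negative modules over firs [Co, Ch. 5]. Lemma 4.2 uses a field of flat dimension at most one, as Jaikin-Zapirain and Linton [JL] use division rings. The algebra $E$ is suggested by Keller's Calabi–Yau completion [Ke], applied to a tensor product of two free algebras.

## 2. A Hilbert basis theorem

A *torsion pair* on a ring $R$ is a pair $(\mathcal T,\mathcal F)$ of classes of modules such that
$$\mathcal F=\{Y:\operatorname{Hom}(\mathcal T,Y)=0\},\qquad \mathcal T=\{T:\operatorname{Hom}(T,\mathcal F)=0\}.$$
Members of $\mathcal T$ are called *torsion*, and members of $\mathcal F$ *torsion-free*. The class $\mathcal T$ is closed under quotients, extensions and direct limits, but not necessarily under submodules. The class $\mathcal F$ is closed under submodules, extensions and products. Every module $M$ has a largest torsion submodule $tM$, and $M/tM\in\mathcal F$.

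A submodule $U\subseteq Y$ is *dense* if $Y/U\in\mathcal T$, and *closed* if $Y/U\in\mathcal F$. Its *closure* is the preimage in $Y$ of $t(Y/U)$. This is the smallest closed submodule containing $U$, and $U$ is dense in it.

**Definition 2.1.** A torsion pair is *admissible* if:

- **(A1)** $R\in\mathcal F$, and $\mathcal F$ is closed under direct limits;
- **(A2)** every torsion-free module that has a f.g. dense submodule is f.p.

If $R$ is left noetherian, the pair with $\mathcal T=0$ is admissible. **A ring with an admissible pair is left coherent**, because a f.g. left ideal is torsion-free and dense in itself.

By (A1), an ascending union of closed submodules is closed. If such a union contains a dense submodule, it is therefore the whole module.

**Lemma 2.2.** *Given an admissible pair, let $G_0\to G_1\to\cdots$ be maps of torsion-free modules with torsion cokernels, where $G_0$ is f.g. Then all but finitely many of the maps are isomorphisms.*

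*Proof.* The module $G=\varinjlim G_i$ is torsion-free. Each map $G_0\to G_i$ has torsion cokernel, and hence so does $G_0\to G$. By (A2), $G$ is f.p. So for some $i$ the map $G_i\to G$ has a section $s$. Since $G_0$ is f.g., after increasing $i$ we may assume that $G_0\to G\xrightarrow{s}G_i$ is the given map $G_0\to G_i$.

For $j\ge i$, the composite $s_j:G\to G_i\to G_j$ is split injective, so its cokernel is torsion-free. Its image contains the image of $G_0$, so its cokernel is also torsion. Thus every $s_j$ is an isomorphism, and the lemma follows. ∎

For an automorphism $\sigma$ of $R$, let ${}^\sigma M$ denote $M$ with the action $a\cdot m=\sigma(a)m$. We say that $\sigma$ *preserves* the pair if $M\in\mathcal F\iff{}^\sigma M\in\mathcal F$. Twisting by any power of $\sigma$ then preserves both classes. In particular:

$(*)$ Every $\sigma$-semilinear map from a torsion module to a torsion-free module is zero.

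**Theorem 2.3.** *Let $R$ have an admissible pair, and let $S\supseteq R$ be one of the following.*

- *(a) $R[z;\sigma,\delta]$, where $\sigma$ preserves the pair.*
- *(b) $R[z^{\pm1};\sigma]$, where $\sigma$ preserves the pair.*
- *(c) A ring that is free as a left $R$-module on finitely many units, each of which normalizes $R$ and induces an automorphism preserving the pair.*

*Call an $S$-module torsion, or torsion-free, if it is so over $R$. This defines an admissible pair on $S$.*

*Proof.* Let $M$ be an $S$-module and $tM$ its torsion submodule over $R$. In case (a), the map $tM\to M/tM$ given by $m\mapsto zm$ is $\sigma$-semilinear, so it vanishes by $(*)$. The same argument applies to $z^{\pm1}$ in (b) and to the given units in (c). Thus $tM$ is an $S$-submodule, and we obtain a torsion pair on $S$. It satisfies (A1), since $S$ is free over $R$.

To prove (A2), let $Y$ be a torsion-free $S$-module, and let $U\subseteq Y$ be a f.g. $R$-submodule such that $SU$ is dense.

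**Case (a).** Since $\sum_{j\le i}z^jR=\sum_{j\le i}Rz^j$, the subgroup $U_i=U+zU+\dots+z^iU$ is a f.g. $R$-submodule. Let $Y_i$ be its closure in the $R$-module $Y$, and put $Y_{-1}=0$. Each $Y_i$ is f.p. over $R$ by (A2). The ascending union of the $Y_i$ contains $SU$, so it equals $Y$.

Multiplication by $z$ induces a $\sigma$-semilinear map $Y_i/U_i\to Y/Y_{i+1}$. This map vanishes by $(*)$, so $zY_i\subseteq Y_{i+1}$.

Put $Q_i=Y_i/Y_{i-1}$. This module is torsion-free, because $Y_{i-1}$ is closed. Multiplication by $z$ induces $\sigma$-semilinear maps
$$\varphi_i:Q_i\to Q_{i+1}.$$
The cokernel of $\varphi_i$ is a quotient of $Y_{i+1}/U_{i+1}$, so it is torsion. Apply Lemma 2.2 to the modules $G_i={}^{\sigma^i}Q_i$. It gives $d\ge1$ such that $\varphi_i$ is bijective for all $i\ge d$.

Let $Y'$ be the quotient of $S\otimes_RY_d$ by the $S$-submodule generated by
$$\rho(y)=z\otimes y-1\otimes zy\qquad(y\in Y_{d-1}).$$
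We have $\rho(ay)=\sigma(a)\rho(y)$, so finitely many of these relations suffice. Thus $Y'$ is f.p. over $S$. We show that the natural map $\pi:Y'\to Y$ is bijective.

For $i=d-1,d$, let $Y_i'$ be the image of $1\otimes Y_i$. Then $\pi$ maps $Y'_i$ bijectively onto $Y_i$. For $i\ge d$, put $Y'_{i+1}=Y'_i+zY'_i$ and $Q'_i=Y'_i/Y'_{i-1}$. The $Y_i'$ exhaust $Y'$, and $\pi(Y_i')\subseteq Y_i$.

For $i\ge d$ we have $zY'_{i-1}\subseteq Y'_i$; when $i=d$ this follows from the relations. So $z$ induces surjections $Q'_i\to Q'_{i+1}$ compatible with the $\varphi_i$. If $Q_i'\to Q_i$ is bijective, then so is the composite $Q'_i\to Q'_{i+1}\to Q_{i+1}$, and hence so is $Q'_{i+1}\to Q_{i+1}$. By induction from $i=d$, all the maps $Y_i'\to Y_i$ are bijective. Therefore $Y\cong Y'$.

**Case (b).** Put $S^+=R[z;\sigma]$, and let $Y^+$ be the closure of $S^+U$ in $Y$. It is an $S^+$-submodule, and it is f.p. over $S^+$ by (a). Multiplication by $z^i$ identifies $Y/z^{-i}Y^+$ with a twist of $Y/Y^+$, so $z^{-i}Y^+$ is closed. These submodules ascend and their union contains $SU$, so their union is $Y$.

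Hence $S\otimes_{S^+}Y^+\to Y$ is surjective. It is injective because every element of the source has the form $z^{-i}\otimes y$. So $Y$ is f.p. over $S$.

**Case (c).** Here $SU$ is f.g. over $R$, so $Y$ is f.p. over $R$. The kernel of a surjection $S^p\to Y$ is then f.g. over $R$, and hence over $S$. ∎

## 3. Admissible pairs from Euler characteristics

Consider the following conditions on a ring $R$, each imposed on both left and right modules.

- **(E1)** $R$ has invariant basis number, and every f.g. submodule of a free module has a finite resolution by f.g. free modules.

Under (E1), $R$ is coherent, so f.g. submodules of f.p. modules are f.p. Every f.p. module $M$ has an Euler characteristic $\chi(M)\in\mathbb Z$, the alternating sum of the ranks in a finite free resolution. It is additive on short exact sequences and invariant under twisting by automorphisms.

Call a f.p. module *nonnegative* if all its f.g. submodules have $\chi\ge0$. Call it *negative* if all its nonzero f.p. quotients have $\chi<0$. The zero module is both.

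- **(E2)** Every nonzero f.g. submodule of a free module has $\chi>0$.
- **(E3)** In a f.g. free module, every ascending chain of f.g. submodules on which $\chi$ is bounded stabilizes.
- **(E4)** Nonnegative modules have projective dimension at most one.

**Proposition 3.1.** *A ring satisfying (E1)–(E4) has an admissible pair that is preserved by all its automorphisms.*

*Proof.* Let $\mathcal F$ consist of the modules $Y$ with $\operatorname{Hom}(T,Y)=0$ for all negative $T$. This is the torsion-free class of a torsion pair, and all automorphisms preserve it. It is closed under direct limits because negative modules are f.p. It contains $R$ by (E2). It remains to prove (A2).

**Step 1. Every f.p. module $M$ has a negative submodule $T$ such that $M/T$ is nonnegative.**

Write $M=R^m/N$. By (E2), every f.g. submodule of $M$ has $\chi\ge-\chi(N)$. Call a f.g. submodule a *minimizer* if it has the least possible $\chi$.

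If $T$ is a minimizer, additivity shows that $M/T$ is nonnegative and that every f.p. quotient of $T$ has $\chi\le0$. In particular, $\operatorname{Hom}(T,R)=0$ by (E2). A minimizer that is minimal under inclusion is negative. So it suffices to show that every descending chain $T_1\supseteq T_2\supseteq\cdots$ of minimizers stabilizes.

Write $T_1=R^p/L$ and $T_j=P_j/L$. Then $\chi(P_j)=p$. The module $R^p/P_j\cong T_1/T_j\subseteq M/T_j$ is nonnegative, so $P_j$ is projective by (E4). By (E1), $P_j$ is stably free. Hence its dual $P_j^*=\operatorname{Hom}_R(P_j,R)$ is f.g. and also has $\chi=p$.

Since $\operatorname{Hom}(T_j,R)=0$, restriction gives inclusions of right modules
$$P_1^*\subseteq P_2^*\subseteq\cdots\subseteq L^*.$$
As $L$ is f.g., $L^*$ embeds in a f.g. free right module. The chain therefore stabilizes by (E3). Dualizing again gives $P_{j+1}=P_j$ for large $j$.

**Step 2. Every f.g. module $Y\in\mathcal F$ is f.p. and has $\chi(Y)\geq0$.**

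Write $Y=R^m/N$, and let $N'\subseteq N$ be f.g. Step 1 gives a f.g. submodule $N''\supseteq N'$ such that $N''/N'$ is negative and $R^m/N''$ is nonnegative. The map $N''/N'\to Y$ is zero, so $N''\subseteq N$. Moreover,
$$\chi(N'')=m-\chi(R^m/N'')\le m.$$
Thus every f.g. submodule of $N$ lies in a f.g. submodule of $N$ with $0\le\chi\le m$. By (E3), $N$ is f.g., so $Y$ is f.p. Since $Y$ has no nonzero negative submodule, it is nonnegative by Step 1.

**Step 3. Condition (A2) holds.**

Let $Y\in\mathcal F$ have a f.g. dense submodule $U$. By Step 2, we can choose a f.g. submodule $U'$ with $U\subseteq U'\subseteq Y$ for which $\chi(U')$ is least.

Suppose that a negative module maps to $Y/U'$ with nonzero image $U''/U'$. Then $U''$ is f.g., hence f.p. by Step 2. So $U''/U'$ is a nonzero f.p. quotient of a negative module. This gives $\chi(U'')<\chi(U')$, a contradiction.

Thus $U'$ is both closed and dense, and $Y=U'$ is f.p. ∎

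**Lemma 3.2.** *Firs satisfy (E1)–(E4).*

*Proof.* Submodules of free modules over a fir are free of unique rank, so only (E3) needs proof. Let $N$ be an ascending union of submodules $N_j$ of a free module, each of rank at most $c$. Then $N$ is free. Any $c+1$ members of a basis of $N$ would lie in some $N_j$. They would span a direct summand of $N_j$ with free complement, which is impossible. So $N$ is f.g. and the chain stabilizes. ∎

## 4. Regular algebras of dimension two

In this section, $A=k\langle x_1,\dots,x_n\rangle/(r)$ is regular of dimension two with $n\ge3$ minimal generators. We verify (E1)–(E4). Since $A^{\mathrm{op}}$ is also regular, it suffices to treat left modules.

The augmentation $A\to k$ gives invariant basis number. For a module with a finite resolution by f.g. free modules, we have $\chi(M)=\sum_i(-1)^i\dim_k\operatorname{Tor}^A_i(k,M)$, so $\chi$ is additive on such modules.

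The minimal bimodule resolution $P_\bullet$ of $A$ has the form
$$0\to A\otimes A\to(A\otimes A)^n\to A\otimes A\to A\to0 .$$
Tensoring it with a finite-dimensional module $L$ gives a free resolution of $L$. Therefore
$$\chi(L)=-(n-2)\dim_kL. \tag{1}$$

**Lemma 4.1.** *Let $W$ be a right module and $Y$ a left module. If $\operatorname{Tor}_2^A(W,Y)\ne0$, then both $W$ and $Y$ have nonzero finite-dimensional submodules. Moreover, as vector spaces,*
$$\operatorname{Tor}_2^A(k,Y)\cong\operatorname{soc}Y:=\{y\in Y:A_{>0}\,y=0\}.$$

*Proof.* This is a case of Van den Bergh duality. Write $(-)^\vee=\operatorname{Hom}_{A^e}(-,A^e)$. By the twisted Calabi–Yau property, the cokernel of $P_1^\vee\to P_2^\vee$ is the bimodule $A$, twisted on one side by a graded automorphism. For any bimodule $X$ we have $P_i\otimes_{A^e}X\cong\operatorname{Hom}_{A^e}(P_i^\vee,X)$. Hence there is a graded automorphism $\nu$ such that
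$$H_2(A,X)\cong\{\xi\in X:a\xi=\xi\nu(a)\text{ for all }a\in A\}.$$

For $X=Y\otimes_kW$, the left side is $\operatorname{Tor}_2^A(W,Y)$. Write a nonzero $\xi$ as $\sum y_i\otimes w_i$, with both families linearly independent. The equations $\sum ay_i\otimes w_i=\sum y_i\otimes w_i\nu(a)$ show that the span of the $y_i$ and the span of the $w_i$ are submodules. Taking $W=k$ gives the last assertion. ∎

**Lemma 4.2.** *Let $N$ be a f.g. graded submodule of a f.g. graded free module $Q$. In its minimal graded free resolution $0\to G_1\to G_0\to N\to0$, both terms have finite rank, and*
$$\operatorname{rank}G_0\le2\chi(N).$$

*Proof.* The resolution has length at most one because $A$ has global dimension two. Put $a=\operatorname{rank}G_0<\infty$ and $b=\operatorname{rank}G_1$.

The abelianization of $A$ has Krull dimension at least $n-1$. So $A$ maps onto an infinite-dimensional commutative domain; let $K$ be its fraction field. The right $A$-module $K$ has no nonzero finite-dimensional submodule. By Lemma 4.1,
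$$\operatorname{Tor}_1^A(K,N)=\operatorname{Tor}_2^A(K,Q/N)=0.$$
Thus $K\otimes_AG_1\to K\otimes_AG_0$ is injective. It follows that $b\le a$, and so $\chi(N)\ge0$.

By minimality and Lemma 4.1,
$$b=\dim\operatorname{Tor}_2^A(k,Q/N)=\dim\operatorname{soc}(Q/N).$$
The preimage $N'\subseteq Q$ of this socle is f.g. and graded. Applying the previous paragraph to $N'$ and using (1), we obtain
$$0\le\chi(N')=\chi(N)-(n-2)b.$$
Hence $b\le\chi(N)$, and $a=\chi(N)+b\le2\chi(N)$. ∎

**Corollary 4.3.** *In a f.g. graded free module, every ascending chain of f.g. graded submodules $N_j$ with $\chi(N_j)\le c$ stabilizes.*

*Proof.* Let $N$ be the union. By Lemma 4.2, $k\otimes_AN=\varinjlim k\otimes_AN_j$ has dimension at most $2c$. By the graded Nakayama lemma, $N$ is f.g. ∎

We now remove the grading. For an element $v$ of a graded module, write $v_d$ for its component of degree $d$. For an arbitrary submodule $N$ of a f.g. graded free module $Q$, define the graded submodule
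$$\operatorname{gr}N=\bigoplus_d\{v_d:v\in N\cap Q_{\le d}\}\subseteq Q.$$
If $N\subseteq N'$ and $\operatorname{gr}N=\operatorname{gr}N'$, then $N=N'$, by induction on degree.

**Lemma 4.4.** *If $N\subseteq Q$ is f.g., then so is $\operatorname{gr}N$. Moreover, $N$ has a finite resolution by f.g. free modules, and $\chi(N)=\chi(\operatorname{gr}N)$.*

*Proof.* Choose $f:P\to Q$ with image $N$, where $P$ is free of finite rank $p$. Give the basis of $P$ degrees large enough that $f(P_{\le d})\subseteq Q_{\le d}$ for all $d$. We write out the spectral sequence of this filtered map.

For $i\ge0$, define graded submodules $Z^i\subseteq P$ and $I^i\subseteq Q$ by
$$Z^i_d=\{v_d: v\in P_{\le d},\ f(v)\in Q_{\le d-i}\},$$
$$I^i_d=\{f(v)_d: v\in P_{\le d+i-1},\ f(v)\in Q_{\le d}\}.$$
Then $Z^0=P$ and $I^0=0$. The $I^i$ ascend, and their union is $\operatorname{gr}N$.

For $v$ as in the definition of $Z^i_d$, send $v_d$ to the class of $f(v)_{d-i}$ modulo $I^i$. Two choices of $v$ differ by an element of $P_{\le d-1}$ whose image lies in $Q_{\le d-i}$, so this map is well defined. It is $A$-linear, and its image is $I^{i+1}/I^i$. The element $v_d$ lies in the kernel exactly when some $v'\in P_{\le d-1}$ satisfies $f(v-v')\in Q_{\le d-i-1}$. Ignoring degree shifts, we obtain exact sequences
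$$0\to Z^{i+1}\to Z^i\to I^{i+1}/I^i\to0 .$$

Suppose that $Z^i$ and $I^i$ are f.g. Then $I^{i+1}$ is f.g., so $I^{i+1}/I^i$ is f.p. by Lemma 4.2, and hence $Z^{i+1}$ is f.g. By induction, all these modules are f.g., and additivity gives
$$\chi(Z^i)+\chi(I^i)=p.$$
Since $\chi(Z^i)\ge0$, we have $\chi(I^i)\le p$. By Corollary 4.3, $\operatorname{gr}N$ is f.g.

Let $0\to G_1\to G_0\to\operatorname{gr}N\to0$ be its minimal resolution. Lifting the homogeneous generators of $\operatorname{gr}N$ to $N$ defines a map $g:G_0\to N$. Induction on $d$ gives $g((G_0)_{\le d})=N\cap Q_{\le d}$.

If $v\in G_1$ is homogeneous of degree $d$, then $g(v)\in N\cap Q_{\le d-1}$. So $v$ can be corrected by terms of lower degree to lie in $\ker g$. Conversely, leading forms of elements of $\ker g$ lie in $G_1$. Hence $\operatorname{gr}(\ker g)=G_1$, and lifts of a homogeneous basis of $G_1$ form a basis of $\ker g$. Thus $N$ has a free resolution with the same ranks as that of $\operatorname{gr}N$. ∎

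**Proposition 4.5.** *The algebra $A$ satisfies (E1)–(E4).*

*Proof.* Lemmas 4.2 and 4.4 give (E1) and (E2).

For (E3), let $(N_j)$ be an ascending chain with bounded $\chi$. The chain $(\operatorname{gr}N_j)$ stabilizes by Lemma 4.4 and Corollary 4.3, and hence so does $(N_j)$.

For (E4), a nonnegative module has no nonzero finite-dimensional submodule, by (1). By Lemma 4.1, its flat dimension is at most one. The kernel of a surjection onto it from a f.g. free module is therefore flat and f.p., hence projective. ∎

## 5. Proofs of Theorems A and C

*Proof of Theorem A.* The ring $A$ has an admissible pair preserved by all its automorphisms. If $A$ is regular with two generators, it is noetherian and we take $\mathcal T=0$. Otherwise we use Proposition 3.1, together with Lemma 3.2 or Proposition 4.5.

Suppose inductively that restriction to $A$ defines an admissible pair on $B_{i-1}$. Since $\sigma_i$ restricts to an automorphism of $A$, it preserves this pair. By Theorem 2.3, restriction to $A$ defines an admissible pair on $B_i$. Hence $B_m$ is left coherent.

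The opposite rings form a tower of the same kind, because
$$R[z;\sigma,\delta]^{\mathrm{op}}=R^{\mathrm{op}}[z;\sigma^{-1},-\delta\sigma^{-1}].$$
So $B_m$ is also right coherent. ∎

As a consequence, the derived equivalence in [HVZ] holds without their extra hypotheses.

**Corollary 5.1.** *Let $B=A[z;\sigma,\delta]$ be any connected graded $k$-algebra Ore extension of a regular algebra $A$ of dimension two. Then the category $\operatorname{cohproj}B$ of f.p. graded modules modulo finite-dimensional ones is abelian, and*
$$D^b(\operatorname{cohproj}B)\simeq D^b(\operatorname{mod}\nabla B),$$
*where $\nabla B$ is the Beilinson algebra of $B$.*

*Proof.* Ore extensions preserve the twisted Calabi–Yau property [LWW], so $B$ is regular of dimension three. It is graded coherent by Theorem A. The stated equivalence holds for graded coherent regular algebras by [MM, Theorem 4.14]. ∎

*Proof of Theorem C.* Choose a series $F=G_0\lhd G_1\lhd\dots\lhd G_m=G$ whose factors are infinite cyclic or finite. Start with the admissible pair that Proposition 3.1 gives on the fir $kF$. Conjugation by any element of $G$ restricts to an automorphism of $kF$. So, as in the previous proof, Theorem 2.3(b) or (c) applies to each extension $kG_{i-1}\subset kG_i$. Thus $kG$ is left coherent. It is right coherent because it is isomorphic to its opposite.

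Now let $G=\pi_1M$. By Agol's virtual fibering theorem [Ag], $G$ has a normal subgroup of finite index $H=\pi_1\Sigma\rtimes\mathbb Z$, where $\Sigma$ is a closed orientable surface. The commutator subgroup $F'$ of $\pi_1\Sigma$ is free and normal in $H$, and $H/F'$ is polycyclic.

Let $F$ be the intersection of the finitely many $G$-conjugates of $F'$. It is free and normal in $G$. The group $H/F$ embeds in a finite product of polycyclic groups, so $G/F$ is polycyclic-by-finite. ∎

## 6. Proof of Theorem B

Let $V$ be the span of the eight generators. Index the relations by the generators:
$$r_{u_{ij}}=[x_i,y_j],\qquad r_{x_i}=\sum_j[y_j,u_{ij}],\qquad r_{y_j}=\sum_i[u_{ij},x_i].$$
Let $\mathcal R\subset V\otimes V$ be their span. Put
$$w=\sum_{i,j}\bigl(u_{ij}x_iy_j+x_iy_ju_{ij}+y_ju_{ij}x_i-u_{ij}y_jx_i-y_jx_iu_{ij}-x_iu_{ij}y_j\bigr).$$
Grouping terms by their first letter, or by their last letter, gives
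$$w=\sum_v v\otimes r_v=\sum_v r_v\otimes v, \tag{2}$$
where $v$ runs over the generators.

### The algebra is Koszul and 3-Calabi–Yau

We use the following facts [PP, Ch. 4]. Suppose that, in a quadratic algebra, the words of length three containing no leading word of a relation are linearly independent. Then the algebra is PBW, and hence Koszul. Its quadratic dual has a basis indexed by the words all of whose length-two subwords are leading words.

Use the degree-lexicographic order with
$$x_1>x_2>u_{11}>u_{12}>u_{21}>u_{22}>y_1>y_2 .$$
The leading words of the relations are the eight distinct words
$$x_iy_j,\qquad u_{i1}y_1,\qquad x_1u_{1j}.$$
In particular, the $r_v$ form a basis of $\mathcal R$. The only overlap of two leading words is $x_1u_{11}y_1$. So exactly $64+64-1=127$ words of length three contain a leading word, and
$$\dim(V\otimes\mathcal R+\mathcal R\otimes V)\ge127.$$
By (2), the nonzero element $w$ lies in both summands, so this dimension is also at most $127$.

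Hence $(V\otimes\mathcal R)\cap(\mathcal R\otimes V)=kw$, and the remaining words of length three are linearly independent in $E$. Thus $E$ is Koszul, and its dual is
$$E^!=k\oplus V^*\oplus\mathcal R^*\oplus(kw)^*.$$

The products $E^!_1\times E^!_2\to E^!_3$ and $E^!_2\times E^!_1\to E^!_3$ are given by evaluation on $w$. By (2), they are the same perfect pairing. So $E^!$ is a graded symmetric Frobenius algebra with top degree three.

A Koszul algebra is Calabi–Yau if and only if its dual is graded symmetric; this is the criterion used in the proof of [HVZ, Proposition 1.3]. Therefore $E$ is 3-Calabi–Yau, and hence regular of dimension three.

### The algebra is not graded coherent

Put $\Lambda=k\langle x_1,x_2\rangle\otimes_k k\langle y_1,y_2\rangle$. The natural map $\Lambda\to E$ has a retraction $\pi:E\to\Lambda$ that sends every $u_{ij}$ to zero. For $D=\Lambda$ or $D=E$, define
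$$K(D)=\{(a,b,c)\in D^3: ax_2+by_2+c(x_1-y_1)=0\}.$$
Then $K(\Lambda)\subseteq K(E)$ and $\pi(K(E))=K(\Lambda)$. If $K(E)$ were f.g. over $E$, then $K(\Lambda)$ would be f.g. over $\Lambda$. We show that it is not. (The non-coherence of $\Lambda$ is well known.)

Let
$$M=\Lambda/\bigl(\Lambda x_2+\Lambda y_2+\Lambda(x_1-y_1)\bigr),$$
and let $e$ be the class of $1$. Since $x_1$ and $y_1$ commute, $x_1^me=y_1^me$ for all $m$. It follows that
$$x_2x_1^me=y_1^mx_2e=0,\qquad y_2x_1^me=x_1^my_2e=0,\qquad y_1x_1^me=x_1^{m+1}e .$$
So the elements $x_1^me$ span $M$, and both $x_2$ and $y_2$ annihilate $M$. The module $M$ is infinite-dimensional, since it maps onto $k[t]$ with $x_1,y_1$ acting as $t$ and $x_2,y_2$ acting as zero.

Let $X$ and $Y$ be the spans of the $x_i$ and of the $y_j$. Tensoring the length-one resolutions of $k$ over the two free algebras identifies $\operatorname{Tor}_2^\Lambda(k,M)$ with the kernel of
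$$X\otimes Y\otimes M\to(X\oplus Y)\otimes M,\qquad x\otimes y\otimes m\mapsto x\otimes ym-y\otimes xm .$$
This kernel contains $x_2\otimes y_2\otimes M$, so it is infinite-dimensional. If $K(\Lambda)$ were f.g., then $M$ would have a free resolution that is f.g. in homological degrees at most two, and this Tor group would be finite-dimensional.

Thus $K(E)$ is not f.g., and the graded left ideal
$$Ex_2+Ey_2+E(x_1-y_1)$$
is not f.p. Finally, reversing words changes each relation by a sign, so $E\cong E^{\mathrm{op}}$. Hence $E$ is not right graded coherent either. ∎
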